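\documentclass[11pt]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[margin=1.15in]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{definition}[equation]{Definition}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Tw}{Tw}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator*{\hocolim}{hocolim}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\gpd}{/\!/}
\newcommand{\M}[1]{\mathcal M_{#1}}
\newcommand{\BB}{\mathbf B}
\newcommand{\cK}{\mathcal K}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
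\newcommand{\Mod}{\mathrm{Mod}_K}
\newcommand{\Perf}{\mathrm{Perf}}
\newcommand{\Bord}{\mathrm{Bord}}
\newcommand{\bord}{\mathcal{B}ord}
\newcommand{\PGK}{\mathrm{Pic}_{\mathrm g}K}
\newcommand{\pgk}{pic_{\mathrm g}K}
\newcommand{\fg}{\mathfrak g}
\newcommand{\unit}{\mathbf 1}

\begin{document}

\title[The Verlinde Theory Down to Points]{Push-Pull Construction of the Verlinde Theory Down to Points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Freed, Hopkins, and Teleman built a two-dimensional topological field theory over the integers from the twisted $K$-theory of moduli stacks of flat connections, and asked whether their push-pull construction extends to points. We show that it does, for every compact Lie group and every universal orientation. The extension takes values in a 2-category of $K$-theoretic correspondences which deloops the category of $K$-modules. It is defined on all bordisms exactly when the twisted equivariant $K$-theory of the group is finitely generated, so in particular at every nondegenerate level. We also show that the Morita 2-category of $K$-algebras cannot serve as the target, already for $SU_2$ at level one.
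\end{abstract}
\maketitle

Let $G$ be a compact Lie group. In~\cite{FHT} Freed, Hopkins, and Teleman prove that $G$ admits a \emph{universal orientation}, a null homotopy of a certain map out of a Madsen-Tillmann spectrum. Each universal orientation has a level, which transgresses to a twisting~$\tau$, and it gives rise to a two-dimensional topological quantum field theory (TQFT) whose value on the circle is the Verlinde ring $K^{\tau+\dim G}_G(G)$. A surface acts by pulling back to its stack of flat connections and pushing forward to the outgoing boundary. This is a 1-2 theory: it sees only circles and surfaces. The authors ask whether the push-pull construction can be extended to a 0-1-2 theory, in which surfaces may also be cut along intervals. Here we construct that extension. It is integral, it applies to all $G$ and all universal orientations, and it is \emph{a priori} in the sense of~\cite{FHT}: it uses neither generators and relations nor the cobordism hypothesis.

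Other accounts of parts of the 1-2 theory are given by Bunke-Schr\"oder~\cite{BS} and Meinrenken~\cite{Me}. The closest work on extension to points concerns three-dimensional Chern-Simons theory, of which this theory is the dimensional reduction. Freed, Hopkins, Lurie, and Teleman~\cite{FHLT} treat finite groups and tori. Henriques~\cite{He} proposes a value for the point in terms of representations of based loop groups. Freed, Scheimbauer, and Teleman~\cite{FST} enlarge the 3-category of fusion categories so that every Reshetikhin-Turaev theory has a point generator. For nonabelian connected groups these approaches take loop groups or braided fusion categories as input. Our input is only topology.

One would expect the point to be assigned an algebra over the $K$-theory spectrum. We prove that this is impossible in general: the cyclotomic Frobenius imposes a parity condition which infinitely many Verlinde rings of~$SU_2$ violate. So a different target is needed. Its objects are compact Lie groups with a level, its 1-morphisms are generated by correspondences of stacks, and its 2-morphisms between smooth representable correspondences are twisted $K$-theory classes on their fiber product.

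We state the results in~\S\ref{sec:1}. In~\S\ref{sec:2} we set up pushforwards and prove a Poincar\'e duality theorem for quotient stacks, which later supplies the invariants of closed surfaces. The target is built in~\S\ref{sec:3}. In~\S\ref{sec:4} we orient the moduli stacks of surfaces with corners and assemble the theory. There we follow a footnote of~\cite{FHT}, which suggests treating consistent orientations as an invertible field theory; in particular we prove the consistency statement whose details are postponed in that paper. The obstruction for algebras is the subject of~\S\ref{sec:5}.

\section{Push-Pull with Corners}\label{sec:1}

\subsection*{Bordisms and correspondences}

Let $\bord$ be the symmetric monoidal bicategory of compact oriented 0-manifolds~$Z$, oriented bordisms $Y\colon Z_0\to Z_1$, and diffeomorphism classes of oriented surfaces with corners $X\colon Y_0\Rightarrow Y_1$. The boundary of~$X$ consists of the incoming part~$Y_0$, the outgoing part~$Y_1$, and the sides $(Z_0\sqcup Z_1)\times[0,1]$. A \emph{0-1-2 theory} is a symmetric monoidal functor out of~$\bord$. Call $X$ \emph{positive} if each of its components meets~$Y_1$. Keeping only the positive surfaces, we obtain a symmetric monoidal sub-bicategory~$\bord^+$.

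Write $\M X$ for the stack of flat $G$-connections on~$X$. Restriction gives a correspondence
\begin{equation}\label{eq:corr}
 \M{Y_0}\xleftarrow{\;\;s\;\;}\M X\xrightarrow{\;\;t\;\;}\M{Y_1}
\end{equation}
of stacks over $\M{Z_0}\times\M{Z_1}$. We write $\fg$ both for the Lie algebra and for the adjoint local system.

\begin{lemma}\label{thm:moduli}
If $X$ is positive, the stacks in~\eqref{eq:corr} are quotients of closed manifolds by compact Lie groups, and $t$ is representable with relative tangent complex $T_t=C^\bullet(X,Y_1;\fg)[1]$. Both compositions of positive bordisms are carried to transverse fiber products.
\end{lemma}

\begin{proof}
Each manifold in question is homotopy equivalent to a finite graph. So its moduli stack is $G^{\text{edges}}\gpd G^{\text{vertices}}$, with tangent complex $C^\bullet(-;\fg)[1]$. An automorphism of a flat connection on~$X$ which is trivial on~$Y_1$ is trivial, so $t$ is representable. Gluing gives fiber products by van Kampen's theorem. They are transverse by the Mayer-Vietoris sequence, since $H^2(-;\fg)$ of the glued surface vanishes.
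\end{proof}

\subsection*{The theorems}

Let $K$ be the periodic complex $K$-theory spectrum and $\Mod$ its $\infty$-category of modules. The level of a universal orientation has an image in $H^4(BG;\RR)$, which is an invariant symmetric form on~$\fg$. The level is \emph{nondegenerate} if this form is; it need not be definite.

\begin{theorem}\label{thm:main}
There is a symmetric monoidal $(\infty,2)$-category~$\cK$, with stable morphism categories and $\End_{\cK}(\unit)=\Mod$, for which the following holds. Every compact Lie group~$G$ with a universal orientation determines a symmetric monoidal functor~$F$ from $\bord^+$ to the homotopy bicategory of~$\cK$, such that:
\begin{enumerate}[\upshape(i)]
\item $F(Y)$ is the linearization of the correspondence $\M{Z_0}\leftarrow\M Y\to\M{Z_1}$, and $F(X)$ is the push-pull $t_*\circ s^*$ along~\eqref{eq:corr}.
\item $\pi_0F(S^1)=K^{\tau+\dim G}_G(G)$, and bordisms between closed 1-manifolds act by the push-pull maps of~\cite{FHT}.
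\item $F$ extends to $\bord$ if and only if $K^{\tau}_G(G)\oplus K^{\tau+1}_G(G)$ is a finitely generated abelian group, and the extension is then unique. This is the case at every nondegenerate level.
\end{enumerate}
\end{theorem}

By the Morita bicategory of $K$-algebras we mean associative $K$-algebra spectra, bimodules, and homotopy classes of bimodule maps.

\begin{theorem}\label{thm:nogo}
Let $k>0$ be congruent to $1$ or $2$ modulo~$4$. There is no 0-1-2 theory~$F$ with values in the Morita bicategory of $K$-algebras such that $\pi_1F(S^1)=0$ and $\pi_0F(S^1)$ is isomorphic as a ring to the Verlinde ring of~$SU_2$ at level~$k$, that is, at twisting $\tau=k+2$.
\end{theorem}

\subsection*{Remarks}

\begin{itemize}
\item Finite generation is already necessary for the 1-2 theory to be defined on all surfaces. Thus the theory extends to points in every case in which it exists.
\item Two choices are left open in~\cite{FHT}, and (ii) is to be read with them fixed. Lemma~3.19 there identifies $T_t$ only up to an unspecified homotopy; we take the unique one which is local and is tautological on the disk. For odd $\dim G$ there are also signs, coming from the anomaly of~\cite[\S4]{FHT}; we absorb them into the level.
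\item Like the main construction of~\cite{FHT}, our functor is defined on diffeomorphism classes of surfaces. The orientations below are constructed in families, but we do not construct the field theory in families.
\end{itemize}

\section{Twisting, Pushforward, and Duality}\label{sec:2}

\subsection*{Twisted $K$-theory as a $K$-module}

A \emph{stack} will mean a quotient $M=X\gpd H$ of a compact $H$-Euclidean neighborhood retract by a compact Lie group~$H$. It is \emph{smooth} if $X$ is a closed $H$-manifold; maps of smooth stacks are understood to be smooth. We write $|M|$ for the Borel construction and $\BB G$ for $\pt\gpd G$. Products and fiber products over~$\BB G$ of (smooth) stacks are (smooth) stacks.

We use the conventions of~\cite[\S2]{FHT}. A \emph{twisting} of~$M$ is a map from~$|M|$ to the infinite loop space $\PGK=\Omega^\infty\pgk$, whose homotopy groups are $\ZZ/2,\ZZ/2,0,\ZZ$. A map $ko\to\pgk$ assigns a twisting~$\tau_E$ to each virtual real vector bundle~$E$. The Thom class of a vector bundle lies in $K^{\tau_E}(M^E)$, where $M^E$ is the pair formed by the ball and sphere bundles. For smooth stacks, $\tau_M$ is the twisting of the virtual tangent bundle, and $\tau_f=\tau_M-f^*\tau_N$ for $f\colon M\to N$. We usually omit pullbacks of twistings from the notation. Let $\cT$ be the $\infty$-category of twisted stacks~$(M,\sigma)$, with tensor product $(M\times N,\sigma+\rho)$.

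The next statement is folklore, and we include a proof in the form we need.

\begin{proposition}\label{thm:K}
Twisted $K$-theory refines to a symmetric monoidal functor $K\colon\cT^{\mathrm{op}}\to\Mod$, with $\pi_{-n}K(M,\sigma)=K^{\sigma+n}(M)$.
\end{proposition}

\begin{proof}
Start with the 2-groupoid $\Tw(M)$ of geometric twistings of~\cite{FHT1}, including the degree modulo two. There is a lax symmetric monoidal functor~$\mathbf K$ from separable graded $C^*$-algebras to $K$-modules which represents $K$-theory~\cite{DEKM}. For $\sigma\in\Tw(M)$ put
\[
 K(M,\sigma)=\hocolim_{\mathcal H}\;\mathbf K\bigl(\Gamma(M;\mathbb K(\mathcal H))\bigr).
\]
Here $\mathcal H$ runs over $\sigma$-twisted graded Hilbert bundles (with a Clifford action in odd degree) and isometric embeddings, and $\Gamma(M;\mathbb K(\mathcal H))$ is the algebra of invariant sections of the compact operators. Pullback and tensor product of Hilbert bundles make this a lax symmetric monoidal functor. Fix a locally universal bundle~$\mathcal H_0$~\cite[\S3.3]{FHT1}. The zigzag $\mathcal H'\to\mathcal H'\oplus\mathcal H_0\leftarrow\mathcal H\oplus\mathcal H_0$ contracts the category of locally universal~$\mathcal H'$ under any given~$\mathcal H$. So the locally universal bundles form a cofinal, contractible subcategory. On it all maps of algebras are Morita equivalences, and hence the colimit computes twisted $K$-theory.

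The map $\Tw(M)\to\Map(|M|,\PGK)$ is bijective on~$\pi_0$. By the exponential sequence its fiber has a single homotopy group, $\pi_2=C(M,\RR)$. Replace $M$ by $M\times\Delta$ and take the homotopy colimit over compact convex polyhedra~$\Delta$ and affine maps. This colimit is sifted. It kills the fiber, which becomes a module over the ring $\hocolim C(\Delta,\RR)$, in which $0=1$. Therefore $\cT$ is obtained from the symmetric monoidal category of triples $(M,\Delta,\sigma\in\Tw(M\times\Delta))$ by inverting the morphisms which are the identity on~$M$. The functor $K(M\times\Delta,\sigma)$ inverts them, by homotopy invariance, and so descends to~$\cT$.

It remains to see that $K(M,\sigma)\otimes_KK(N,\rho)\to K(M\times N,\sigma+\rho)$ is an equivalence. Our spaces are equivariant retracts of finite complexes, so Mayer-Vietoris reduces us to $M=\BB H$, $N=\BB H'$. Then all three modules are free on the irreducible graded projective representations, and those of a product correspond to pairs of irreducibles.
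\end{proof}

\subsection*{Pushforward}

Fix a stack~$N$. Let $h$ be a contravariant functor from twisted stacks over~$N$ to a $K$-linear stable $\infty$-category, and suppose $h$ is linear over $\cT^{\mathrm{op}}$:
\[
 h(M,\sigma)\otimes_KK(Q,\rho)\simeq h(M\times Q,\sigma+\rho).
\]
Extend $h$ to pairs by taking fibers. Restriction to the diagonal lets a class in $K^\rho(M,M')$ act as a map $h(M,\sigma)\to h(M,M';\sigma+\rho)$. We say $h$ is \emph{$K$-theoretic} if it satisfies homotopy invariance and excision, and if multiplication by Thom classes gives equivalences $h(M,\sigma)\simeq h(M^E,\sigma+\tau_E)$. An example is $K$ itself, with values in $K(N)$-modules.

Let $f\colon M\to M'$ be a representable map of smooth stacks over~$N$. It is presented by an $H$-map of closed manifolds. Embedding the source in a representation, we factor $f$ through an embedding in a vector bundle $E\to M'$, with normal bundle~$\nu$. The Thom equivalences, excision, and a tubular neighborhood define
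\[
 f_*\colon h(M,\tau_f+\sigma)\simeq h(M^\nu,\tau_E+\sigma)\longrightarrow h(M'^{\,E},\tau_E+\sigma)\simeq h(M',\sigma).
\]

\begin{lemma}\label{thm:push}
The homotopy class of $f_*$ is well defined, is natural in~$\sigma$, and is preserved by exact $K$-linear functors of the target of~$h$. Moreover:
\begin{enumerate}[\upshape(i)]
\item $\id_*=\id$ and $(gf)_*=g_*f_*$, using $\tau_{gf}\cong\tau_f+\tau_g$.
\item $g^*f_*=f'_*g'^*$ for a transverse fiber product of $f$ with any map~$g$ of smooth stacks.
\item If $Q$ is smooth and $h=h'(-\times_{\BB G}Q)$ for a $K$-theoretic~$h'$, then $f_*$ for~$h$ is $(f\times\id_Q)_*$ for~$h'$.
\end{enumerate}
\end{lemma}

\begin{proof}
The classical argument (see, e.g.,~\cite{EM}) uses only the properties we have assumed. Adding a vector bundle to~$E$ does not change~$f_*$, since Thom classes are multiplicative, and any two factorizations become isotopic after such additions. For~(i), present all three stacks with the group of the last one and use the sum of the two representations; the collapse map of the composite is then the composite of the collapse maps. For (ii) and~(iii), pull back the factorization of~$f$. By transversality the normal bundle pulls back to the normal bundle, and Thom classes are natural.
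\end{proof}

\subsection*{Poincar\'e duality}

We begin with duality relative to a unitary group. Part~(i) below is a twisted form of Hodgkin's K\"unneth theorem~\cite{Ho}.

\begin{lemma}\label{thm:relative}
Let $U$ be a product of unitary groups, $S=\BB U$, and $A=K(S)$.
\begin{enumerate}[\upshape(i)]
\item For twisted stacks over~$S$, the map $K(M,\sigma)\otimes_AK(N,\rho)\to K(M\times_SN,\sigma+\rho)$ is an equivalence.
\item Let $M$ be smooth, $p\colon M\to S$ representable, and $\sigma+\sigma'\cong\tau_p$. Let $\Delta_p\colon M\to M\times_SM$ be the diagonal. Then $K(M,\sigma)$ and $K(M,\sigma')$ are dual $A$-modules, with coevaluation $\delta_p=(\Delta_p)_*1$ and evaluation $p_*\Delta_p^*$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call a fiber bundle of stacks $N'\to N$ \emph{good} if $K(Q,\sigma)\otimes_{K(N)}K(N')\to K(Q\times_NN',\sigma)$ is an equivalence for all $(Q,\sigma)$ over~$N$. Composites of good maps are good. Sphere bundles of complex vector bundles are good by the Gysin sequence. Projective bundles are good by the projective bundle theorem, which also makes $K(N')$ free over~$K(N)$.

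For~(i) we must show that the diagonal $d\colon S\to S\times S$ is good. We treat $U=U_n$; products are handled factor by factor. The map~$d$ is the bundle of isometries between the two tautological bundles. Let $\mathrm{Fl}\to S$ be the full flag bundle. Then $\mathrm{Fl}\to\mathrm{Fl}\times S$ is an iterated sphere bundle, as one sees by choosing an isometry one line at a time. Hence $\mathrm{Fl}\to S\times S$ is good. Its comparison map is the sum of $n!$ copies of the one for~$d$, so $d$ is good.

For~(ii), the two partial diagonals of $M\times_SM\times_SM$ meet transversally in~$M$. So by (i) and Lemma~\ref{thm:push} each zigzag composite is the push-pull along identity maps.
\end{proof}

Now let $M$ be any smooth stack and $\sigma+\sigma'\cong\tau_M$. The map $M\to\pt$ need not be representable, so there is no evident pairing. The diagonal is always representable, and gives a copairing
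\[
 \delta=\Delta_*1\;\in\;\pi_0\bigl(K(M,\sigma)\otimes_KK(M,\sigma')\bigr).
\]

\begin{theorem}\label{thm:duality}
The class $\delta$ is the coevaluation of a duality of $K$-modules if and only if $K^\sigma(M)$ and $K^{\sigma+1}(M)$ are finitely generated abelian groups.
\end{theorem}

For $G\gpd G$ with a regular twisting, nondegeneracy is obtained in~\cite[\S17]{FHT3} by computing~$\delta$. The argument below is modeled on the proof of Serre duality for finite dimensional modules over a homologically smooth algebra~\cite{Ke}.

\begin{proof}
Put $E=K(M,\sigma)$ and $E'=K(M,\sigma')$. A $K$-module is dualizable exactly when $\pi_0$ and~$\pi_1$ are finitely generated, so the condition is necessary. Assume it, and let $E^*$ be the $K$-linear dual of~$E$. Embed the group which presents~$M$ in a unitary group~$U$, to obtain a representable map $p\colon M\to S=\BB U$. Put $A=K(S)$ and $A^e=A\otimes_KA=K(S\times S)$.

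Lemma~\ref{thm:relative}(ii), applied to $d\colon S\to S\times S$, says that $A$ is a dualizable $A^e$-module with dual $A^!=K(S,\tau_d)$, and that $d_*\colon A^!\to A^e$ is dual to $d^*\colon A^e\to A$. For an $A$-module~$L$ we therefore have natural equivalences
\begin{equation}\label{eq:chain}
 K(M,\sigma+\tau_d)\otimes_AL\simeq A^!\otimes_{A^e}(E\otimes_KL)\simeq\Hom_{A^e}(A,E\otimes_KL)\simeq\Hom_A(E^*,L).
\end{equation}
Under them $d_*\otimes1$ corresponds to the forgetful map to $\Hom_K(E^*,L)=E\otimes_KL$.

Since $\tau_d=-\tau_S$, we have $(\sigma+\tau_d)+\sigma'\cong\tau_p$. By Lemma~\ref{thm:relative}(ii) for~$p$, the left side of~\eqref{eq:chain} is corepresented by~$E'$, with universal element~$\delta_p$. By the Yoneda lemma, $\delta_p$ corresponds to an equivalence $E^*\to E'$. Finally, $\Delta$ is the composite of~$\Delta_p$ with the base change of~$d$ to $M\times M$, so $\delta=(d_*\otimes1)\delta_p$ by Lemma~\ref{thm:push}. Thus the $K$-linear map $E^*\to E'$ defined by~$\delta$ is that equivalence.
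\end{proof}

\section{Levels and the Linearization of Correspondences}\label{sec:3}

\subsection*{Correspondences with a level}

Let $\mathfrak b$ be the Postnikov section of~$ko$ with homotopy groups $\ZZ,\ZZ/2,\ZZ/2,0,\ZZ$, and let $B=\Omega^\infty\mathfrak b$. The connected cover of~$\mathfrak b$ is $\Sigma\pgk$~\cite[\S2]{FHT}, so $\Omega B=\PGK$. We call any map $\lambda\colon BG\to B$ a \emph{level}. The levels of~\cite{FHT} are those which land in the identity component; the other components will absorb $\dim G$.

Let $\cS$ be the following symmetric monoidal $(\infty,2)$-category. An object is a pair $x=(G,\lambda)$. A 1-morphism $(G,\lambda)\to(G',\lambda')$ is a pair $(M,\phi)$, consisting of a stack~$M$ over $\BB G\times\BB G'$ and a homotopy~$\phi$ from $\lambda$ to~$\lambda'$ over~$|M|$. A 2-morphism is a map of such pairs. Composition is by fiber product, and the tensor product multiplies groups and adds levels. This is an instance of spans with a local system~\cite{Ha}: it is a locally full subcategory of the correspondences in presheaves over $M\mapsto\Map(|M|,B)$.

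We note three features. A twisting of~$M$ can be added to~$\phi$. We have $\cS(\unit,\unit)=\cT$. Every object has a dual, namely $x^\vee=(G,-\lambda)$, with evaluation and coevaluation carried by~$\BB G$.

\subsection*{The target}

We add colimits to the morphism categories of~$\cS$, replace each closed correspondence by its $K$-theory, and then discard whatever $K$-theory cannot detect. The last step imitates the universal construction of~\cite{BHMV}.

Let $\cS_1$ be the $\infty$-category underlying~$\cS$. The functor $x\mapsto\cS(\unit,x)$ on~$\cS_1$ is lax symmetric monoidal. Hence so is
\[
 D_0(x)=\Fun\bigl(\cS(\unit,x),\mathrm{Spectra}\bigr),
\]
the free presentable stable $\infty$-category on $\cS(\unit,x)^{\mathrm{op}}$. It therefore takes values in modules over~$D_0(\unit)$. Proposition~\ref{thm:K} gives a colimit-preserving symmetric monoidal functor $D_0(\unit)\to\Mod$, and we put
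\[
 D_1(x)=D_0(x)\otimes_{D_0(\unit)}\Mod .
\]
This is again lax symmetric monoidal, and $D_1(\unit)=\Mod$. The category $D_1(x)$ is generated under colimits and shifts by objects $[M,\phi]$, which depend contravariantly on $(M,\phi)\in\cS(\unit,x)$.

Call $E\in D_1(x)$ \emph{negligible} if $D_1(Q)E=0$ for every 1-morphism $Q\colon x\to\unit$ of~$\cS$. The negligible objects form a presentable localizing subcategory, and they are preserved by all the functors~$D_1(f)$. If $E$ is negligible, so is the external product $E\boxtimes E'$ for any $E'\in D_1(y)$. Indeed, it suffices to take $E'=[M,\phi]$, and then $E\boxtimes E'=D_1(\id_x\otimes M)E$. So the quotients
\[
 D(x)=D_1(x)/(\text{negligible objects})
\]
again form a lax symmetric monoidal functor. We have $D(\unit)=\Mod$, and the functors $D(Q)\colon D(x)\to\Mod$ jointly detect equivalences.

Since $\cS_1$ has duals, it is enriched over itself. Changing the enrichment along~$D$~\cite{GH} gives a symmetric monoidal $(\infty,2)$-category, just as in the construction of the 2-category of kernels of a six-functor formalism~\cite{HM}.

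\begin{definition}
$\cK$ is this $(\infty,2)$-category. It has the objects of~$\cS$, and $\cK(x,y)=D(x^\vee\otimes y)$.
\end{definition}

By construction there is a symmetric monoidal functor $(M,\phi)\mapsto[M,\phi]$ from $\cS$ to~$\cK$ which reverses 2-morphisms. We call it \emph{linearization}. On endomorphisms of~$\unit$ it is the functor of Proposition~\ref{thm:K}. Composition in~$\cK$ is exact and $K$-linear in each variable.

\begin{lemma}\label{thm:Ktheoretic}
For a 1-morphism $(N,\phi)\colon x\to y$ of~$\cS$, the functor $(M,\sigma)\mapsto[M,\phi+\sigma]$ from twisted stacks over~$N$ to $\cK(x,y)$ is $K$-theoretic.
\end{lemma}

\begin{proof}
It is linear over $\cT^{\mathrm{op}}$ because linearization is monoidal. By duality assume $x=\unit$ and $y=(G,\lambda)$. Each remaining axiom says that a certain map is an equivalence, which we may test after applying each~$D(Q)$. The functor then becomes the twisted $K$-theory of $M\times_{\BB G}Q$, for which the axioms hold.
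\end{proof}

So pushforwards are 2-morphisms in~$\cK$, and they obey Lemma~\ref{thm:push}. The next result is not needed later, but it shows that $\cK$ has the expected 2-morphisms.

\begin{proposition}
Let $(M,\phi)$ and $(N,\psi)$ be 1-morphisms $(G,\lambda)\to(G',\lambda')$, and put $S=\BB G\times\BB G'$. If $M$ is smooth and $p\colon M\to S$ is representable, then
\[
 \Hom_{\cK}\bigl([M,\phi],[N,\psi]\bigr)\simeq K(M\times_SN,\;\tau_p+\psi-\phi).
\]
\end{proposition}

\begin{proof}
By duality assume the source is~$\unit$. Then $[M,\phi]$ has right adjoint $[M,\tau_p-\phi]$. The unit is~$\delta_p$, the counit is restriction from $M\times M$ to the diagonal followed by~$p_*$, and the zigzag identities are checked as in Lemma~\ref{thm:relative}(ii). The formula is the adjunction equivalence.
\end{proof}

For instance, at level zero the group of 2-morphisms from $X\gpd G$ to $X'\gpd G$, for closed $G$-manifolds $X$ and~$X'$, is $K_G^{\tau_X}(X\times X')$. This is Kasparov's group $KK^G(C(X),C(X'))$.

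\section{Universal Orientations and Surfaces with Corners}\label{sec:4}

\subsection*{Overview}

A positive surface gives two twistings of its moduli stack. One comes from the relative tangent bundle~$T_t$, the other from integrating the level around the boundary. We show that both are local, and that a local invariant is determined by its value on the disk. A universal orientation is an isomorphism of the two on the disk, so it gives compatible isomorphisms on all surfaces. The idea of deducing an index theorem from the homotopy type of the bordism category appears in~\cite{BM,RS}.

\subsection*{Additive invariants}

For a space~$W$, let $\Bord_n^W$ be the symmetric monoidal $(\infty,n)$-category of oriented bordisms of dimension at most~$n$ equipped with a map to~$W$. We use the theorem of Galatius-Madsen-Tillmann-Weiss~\cite{GMTW}, in the extended form proved by Schommer-Pries~\cite{SP}: the Pontrjagin-Thom construction identifies the classifying space of $\Bord_n^W$, as an infinite loop space, with $\Omega^\infty(\Sigma^nMTSO_n\wedge W_+)$. The inclusion $\Bord_1^W\to\Bord_2^W$ induces the first map of the cofibration
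\begin{equation}\label{eq:cofib}
 \Sigma^\infty W_+=\Sigma MTSO_1\wedge W_+\longrightarrow\Sigma^2MTSO_2\wedge W_+\longrightarrow\Sigma^{\infty+2}(BSO_2\times W)_+
\end{equation}
of~\cite[Lemma~3.10]{FHT}.

\begin{definition}
An \emph{additive invariant} with values in a connective spectrum~$E$ is a symmetric monoidal functor $\Bord_2^W\to\Omega^\infty\Sigma^2E$, together with a trivialization of its restriction to $\Bord_1^W$.
\end{definition}

Such an invariant assigns to each $X\colon Y_0\Rightarrow Y_1$ a map $\Map(X,W)\to\Omega^\infty E$, naturally in families of~$X$. These maps are coherently additive under both compositions and under disjoint union, and they vanish on mapping cylinders.

\begin{lemma}\label{thm:disk}
Evaluation on the universal family of disks $\emptyset\Rightarrow S^1$ is an equivalence from the space of additive invariants to $\Map(BSO_2\times W,\Omega^\infty E)$.
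\end{lemma}

\begin{proof}
An additive invariant is a map from the last term of~\eqref{eq:cofib} to~$\Sigma^2E$. The second map of~\eqref{eq:cofib} comes from the zero section of the universal 2-plane bundle. It therefore sends~$X$ to the Pontrjagin-Thom class of the zeros of a vector field which points in the time direction near~$\partial X$. On the disk take the radial field. It is rotation invariant and has a single zero, at which its derivative is the identity. So the family of disks gives the canonical map $BSO_2\times W\to\Omega^\infty\Sigma^\infty(BSO_2\times W)_+$.
\end{proof}

From now on $W=BG$, and we pull invariants back along $|\M X|\to\Map(X,BG)$.

\begin{lemma}\label{thm:tangent}
There is an additive invariant~$T$ with values in~$ko$ which on each positive~$X$ classifies the virtual bundle~$T_t$. Its additivity is given by the exact sequences of tangent complexes. Its value on the family of disks is $-\fg$, pulled back from~$BG$.
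\end{lemma}

\begin{proof}
First let $W$ be any space with a local system~$L$ of finitely generated free modules over a ring~$R$. To $X\to W$ assign the perfect complex $T(X)=C^\bullet(X,Y_1;L)[1]$. It is acyclic for mapping cylinders. For $X\colon Y_0\Rightarrow Y_1$ and $X'\colon Y_1\Rightarrow Y_2$, excision gives a cofiber sequence
\[
 T(X)\longrightarrow T(X'\circ X)\longrightarrow T(X').
\]
Disjoint unions go to direct sums. So do horizontal composites, since a side $Z\times[0,1]$ is acyclic relative to its outgoing end.

Thus a $p\times q$ array of composable surfaces gives $p$ perfect complexes, each with a filtration of length~$q$. This is a symmetric monoidal map from the bisimplicial space $\Bord_2^W$ to the bar construction, for direct sum, on Waldhausen's $S_\bullet\Perf(R)$. The target is contractible for $q=0$, where the source is $\Bord_1^W$, and it realizes to $\Omega^\infty\Sigma^2K^{\mathrm{alg}}(R)$. So $T$ is an additive invariant with values in algebraic $K$-theory, natural in $(W,R,L)$.

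Apply this to the discrete groups $G_n=\Map(\Delta^n,G)$, with $W=BG_n$, $R=C(\Delta^n,\RR)$, and $L=\fg\otimes R$. Compose with the natural maps $K^{\mathrm{alg}}(C(\Delta^n,\RR))\to ko$. The resulting invariants are compatible with the simplicial operators. The realization of $BG_\bullet$ is~$BG$, and \eqref{eq:cofib} commutes with homotopy colimits in~$W$, so they assemble to an additive invariant for~$BG$.

Now $\Map(X,BG_n)$ is the nerve of the groupoid $\M X(\Delta^n)$ of families of flat connections parametrized by~$\Delta^n$, and these realize to~$|\M X|$. On such a family our complex is the pullback of~$T_t$, by Lemma~\ref{thm:moduli}, and the sequences above are those of the tangent complexes. On the disk the complex is $L[-1]$, identified by the orientation. The automorphism space of a module placed in one degree is discrete, so the connected group~$SO_2$ acts trivially.
\end{proof}

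\subsection*{The level}

A level~$\lambda$ is a map $\Sigma^\infty BG_+\to\mathfrak b$, hence a symmetric monoidal functor $\Bord_1^{BG}\to B$. It assigns to a 0-manifold~$Z$ a level~$\lambda_Z$ for~$G^Z$, and to $Y\colon Z_0\to Z_1$ a homotopy~$\phi_Y$ from $\lambda_{Z_0}$ to~$\lambda_{Z_1}$ over $\Map(Y,BG)\simeq|\M Y|$. Since flat connections glue,
\begin{equation}\label{eq:classical}
 Z\longmapsto(G^Z,\lambda_Z),\qquad Y\longmapsto(\M Y,\phi_Y)
\end{equation}
is a symmetric monoidal functor $\Bord_1\to\cS$; compare~\cite{Ha}.

For $X\colon Y_0\Rightarrow Y_1$ the loop
\[
 \partial\lambda(X)=s^*\phi_{Y_0}-t^*\phi_{Y_1}
\]
in~$B$ is a twisting. It is an additive invariant with values in~$\pgk$, namely the one obtained from $-\lambda$ and the connecting map of~\eqref{eq:cofib}. That connecting map is restriction to the boundary, denoted~$r$ in~\cite{FHT}.

Let $\bar\fg=\fg-\dim G$. By~\cite[Lemmas~3.16 and~3.21]{FHT}, a universal orientation is equivalent to a based level~$\bar\lambda$ together with a homotopy $\tau_{\bar\fg}\simeq-\bar\lambda\circ r$ of maps $(BSO_2)_+\wedge BG\to\pgk$. The deformation complex is graded there with the parity opposite to ours; the complex structure on $\bar\fg\otimes\CC$ identifies $\tau_{\bar\fg}$ with $\tau_{-\bar\fg}$. So a universal orientation gives an isomorphism
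\begin{equation}\label{eq:reduced}
 \tau_{-\bar\fg}\cong\partial\bar\lambda\qquad\text{on the family of disks.}
\end{equation}

To restore $\dim G$, consider the trivial group with the constant level $1\in\pi_0\mathfrak b$. The twisting this level attaches to the circle is $\eta\in\pi_1\mathfrak b$, the shift of degree. So on the family of disks $\tau_{-\RR}$ and $\partial(1)$ are twistings of~$BSO_2$ of odd degree. They are isomorphic, since $H^1(BSO_2;\ZZ/2)$ and $H^3(BSO_2;\ZZ)$ vanish. Fix an isomorphism once and for all, add $\dim G$ copies of it to~\eqref{eq:reduced}, and put
\[
 \lambda=\bar\lambda+\dim G.
\]
We obtain $\tau_{-\fg}\cong\partial\lambda$ on the family of disks. Also $\phi_{S^1}=\tau+\dim G$, where $\tau$ is the transgression of~$\bar\lambda$ used in~\cite{FHT}.

\begin{theorem}\label{thm:orient}
A universal orientation determines, for every positive $X\colon Y_0\Rightarrow Y_1$, an isomorphism
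\[
 o_X\colon s^*\phi_{Y_0}\xrightarrow{\;\;\cong\;\;}\tau_t+t^*\phi_{Y_1}
\]
over~$\M X$. These isomorphisms are invariant under diffeomorphisms, tautological on mapping cylinders, and compatible with both compositions and with disjoint union.
\end{theorem}

\begin{proof}
By Lemma~\ref{thm:tangent}, we have just given an isomorphism between the values of the additive invariants $\tau_T$ and~$\partial\lambda$ on the family of disks. By Lemma~\ref{thm:disk} it extends, uniquely up to contractible choice, to an isomorphism of additive invariants. Its value on~$X$ is~$o_X$, and the compatibilities are those of any isomorphism of additive invariants.
\end{proof}

Let us compare with~\cite{FHT}. Lemmas \ref{thm:disk} and~\ref{thm:tangent} identify $T_t$ with the pullback of the universal symbol. This is~\cite[Lemma~3.19]{FHT}, with the homotopy specified in~\S\ref{sec:1}. For $Y_0=\emptyset$ the isomorphism~$o_X$ is this identification followed by the pullback of the universal orientation, and that is the definition of~\cite[(3.30)]{FHT}. Incoming circles can be turned outward by attaching annuli, which does not change~$\M X$. So consistency forces the orientations of all other bordisms between closed 1-manifolds.

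\subsection*{The push-pull maps}

\begin{proof}[Proof of Theorem~\ref{thm:main}\,(i),\,(ii)]
On objects and 1-morphisms let $F$ be the linearization of~\eqref{eq:classical}. This also provides all the coherence isomorphisms. For positive~$X$, use Lemma~\ref{thm:Ktheoretic} to define
\[
 F(X)\colon[\M{Y_0},\phi_{Y_0}]\xrightarrow{\;s^*\;}[\M X,s^*\phi_{Y_0}]\xrightarrow{\;o_X\;}[\M X,\tau_t+t^*\phi_{Y_1}]\xrightarrow{\;t_*\;}[\M{Y_1},\phi_{Y_1}].
\]
This depends only on the diffeomorphism class of~$X$. On a mapping cylinder it is the isomorphism already given by~\eqref{eq:classical}.

Consider a vertical composite, with projections $a\colon\M{X'\circ X}\to\M X$ and $a'\colon\M{X'\circ X}\to\M{X'}$. Lemmas \ref{thm:moduli} and~\ref{thm:push}(ii) give $s'^*t_*=a'_*a^*$. Therefore
\[
 F(X')F(X)=t'_*\,a'_*\,(a'^*o_{X'})(a^*o_X)\,a^*s^*=(t'a')_*\,o_{X'\circ X}\,(sa)^*=F(X'\circ X),
\]
by Lemma~\ref{thm:push}(i) and Theorem~\ref{thm:orient}. Both of these use the isomorphism $\tau_{t'a'}\cong a^*\tau_t+a'^*\tau_{t'}$ which comes from the exact sequence of tangent complexes.

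By the interchange law, horizontal composites and disjoint unions reduce to the case in which one surface is a cylinder $Y\times[0,1]$. Attaching it replaces each stack in~\eqref{eq:corr} by its fiber product with~$\M Y$ over some~$\BB G^Z$. Composition with $F(Y)$ has exactly this effect on~$s^*$ because linearization is a functor, on~$o_X$ by Theorem~\ref{thm:orient}, and on~$t_*$ by Lemma~\ref{thm:push}(iii). Finally, the coherence 2-morphisms of~$\bord^+$ are mapping cylinders, so the coherence axioms hold because they hold for~\eqref{eq:classical}. Thus $F$ is a symmetric monoidal functor.

Since $F(S^1)=K(G\gpd G,\tau+\dim G)$, part~(ii) follows from the comparison above.
\end{proof}

\subsection*{Closed surfaces}

\begin{proof}[Proof of Theorem~\ref{thm:main}\,(iii)]
Put $E=F(S^1)$. If $F$ extends, then $E$ is a dualizable $K$-module, so its homotopy groups are finitely generated.

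Assume conversely that they are. Let $u\colon K\to E$ be the value of the disk, and $c\colon K\to E\otimes_KE$ the value of the annulus with both circles outgoing. Restriction from the annulus to either circle is an isomorphism of moduli stacks. Under these isomorphisms $t$ is the diagonal of $M=G\gpd G$, and $o_X$ identifies the sum of the two boundary twistings with~$\tau_M$. So $c$ is the class~$\delta$, and by Theorem~\ref{thm:duality} it is a coevaluation. Hence there is a unique homotopy class $\theta\colon E\to K$ with
\begin{equation}\label{eq:theta}
 (1\otimes\theta)\circ c=u.
\end{equation}

Let $X\colon Y_0\Rightarrow Y_1$ be arbitrary. For a finite set~$P$ of small disjoint disks in its interior, let $X_P$ be their complement, with the new circles outgoing. Choose $P$ so that $X_P$ is positive, and define
\begin{equation}\label{eq:closed}
 F(X)=(1\otimes\theta^{\otimes P})\circ F(X_P).
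\end{equation}
We claim that adding a disk~$D$ to~$P$ does not change this. Let $X'$ be the complement of~$D$ in~$X_P$, with the new circle \emph{incoming}. It is still positive. We recover $X_P$ by gluing a disk to that circle, and we obtain $X_{P\cup\{D\}}$ by gluing to it one end of the outgoing annulus. Thus
\[
 F(X_P)=F(X')\circ(1\otimes u),\qquad F(X_{P\cup\{D\}})=(F(X')\otimes1)\circ(1\otimes c),
\]
and the claim follows from~\eqref{eq:theta}.

Any two choices of~$P$ are disjoint after an isotopy, so \eqref{eq:closed} is independent of~$P$. For positive~$X$ it agrees with the previous definition, since we may take $P=\emptyset$. It respects compositions and disjoint unions, since we may take for~$P$ the union of the sets chosen for the two pieces. Any extension sends the incoming disk to a solution of~\eqref{eq:theta} and satisfies~\eqref{eq:closed}, so the extension is unique.

Finally, we recall the computation in~\cite[Chapter~III]{FHT3}. It shows that $K^{\tau+\bullet}_G(G)$ is free of finite rank when $\tau$ is topologically regular. This means that for each component of~$G$, represented by an element~$f$ which preserves a maximal torus and a Weyl chamber, the bilinear form defined by~$\tau$ on the fixed space~$\mathfrak t^f$ is nonsingular. For a transgressed twisting that form is the restriction of the level. A nondegenerate invariant form on~$\fg$ remains nondegenerate on the fixed space of any compact subgroup, and so on~$\mathfrak t^f$.
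\end{proof}

\section{Algebras, Frobenius, and a Parity Obstruction}\label{sec:5}

We deduce Theorem~\ref{thm:nogo} from a constraint on all theories generated by a $K$-algebra.

\begin{theorem}\label{thm:parity}
Let $F$ be a 0-1-2 theory with values in the Morita bicategory of $K$-algebras. Suppose that $\pi_1F(S^1)=0$ and that the ring $V=\pi_0F(S^1)$ is torsionfree and reduced. Let $j\in V$ satisfy $j^2=1$, and let $V_\pm\subset V$ be the kernel of $j\mp1$. Then the index $[V:V_+\oplus V_-]$ is a power of~$4$.
\end{theorem}

We use the standard description of such a theory (see~\cite[\S4.2]{L}). It follows from the dualities and adjunctions in~$\bord$ and needs no classification theorem. The algebra $A=F(\pt)$ is perfect both as a $K$-module and as a bimodule, and $A\simeq A^*$ as bimodules. The module $H=F(S^1)$ is the Hochschild homology $HH(A)$ over~$K$. The ring~$V$ is the ring of homotopy classes of bimodule endomorphisms of~$A$, and it acts on $H=HH(A;A)$ through the coefficients.

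The plan is to construct a second unimodular lattice in $V\otimes\QQ_2$, on which $j$ is congruent to the identity modulo~2.

\begin{proof}
\emph{Step 1: traces span.} Let $\ch\colon\pi_0A\to V$ be induced by $A\to H$. It is $V$-linear. Since $A\simeq A^*$, the $K$-linear dual of $A\to H$ is the forgetful map from bimodule endomorphisms of~$A$ to~$A$. Rationally this gives a ring homomorphism $V_\QQ\to\pi_0A_\QQ$. As $V_\QQ$ is a finite product of fields, the kernel is generated by an idempotent~$e$. Since $A$ is a perfect bimodule, $V_\QQ$ is the endomorphism ring of the bimodule~$A_\QQ$. Now $1-e$ is the identity on homotopy groups, so it is invertible, and $e=0$. Hence $\ch$ is rationally surjective. Applying $1\pm j$, we find $f_1,\dots,f_n\in\pi_0A$ with $jf_i=\pm f_i$ such that the $\ch f_i$ form a basis of~$V_\QQ$.

\emph{Step 2: the pairing.} Reflection of the circle identifies $HH(A)$ with $HH(A^{\mathrm{op}})$. The Mukai pairing (compare~\cite{Sh}) is the composite
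\begin{equation}\label{eq:mukai}
 H\otimes_KH\simeq HH(A\otimes_KA^{\mathrm{op}})\longrightarrow HH(\End_KA)\longrightarrow HH(\Perf_K)\simeq K.
\end{equation}
It is perfect, because $A$ is smooth and proper and $HH$ is monoidal. So it defines a unimodular form on~$V$. By construction
\[
 \langle\ch f,\ch g\rangle=\tr(m_{f,g}),\qquad\text{where }m_{f,g}\colon A\to A,\quad a\mapsto fag.
\]
Since $j$ acts centrally, $V_+$ and~$V_-$ are orthogonal, in either order. The form therefore identifies $V/V_-$ with the dual of~$V_+$, and
\begin{equation}\label{eq:disc}
 \bigl|\det\langle\;,\;\rangle|_{V_+}\bigr|=[V:V_+\oplus V_-].
\end{equation}
This index is a power of~2, since $2V\subset V_+\oplus V_-$.

\emph{Step 3: a second lattice.} The circle acts on~$H$. As $H$ is even, the homotopy fixed point spectral sequence degenerates, and a basis of~$V$ lifts to $\pi_0H^{hS^1}$. So $H$ is equivariantly a sum of $n$ copies of~$K$ with trivial action. Restrict to $C_2\subset S^1$. Then $\pi_0H^{hC_2}$ is free over $K^0(BC_2)=\ZZ[[q-1]]/(q^2-1)$, and its quotient by $q-1$ is~$V$. Put
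\[
 \Lambda=\pi_0H^{hC_2}/(q+1).
\]
This is a free $\ZZ_2$-module of rank~$n$, with $\Lambda/2=V/2$. Reflection commutes with~$C_2$, so \eqref{eq:mukai} is $C_2$-equivariant and gives a $\ZZ_2$-valued form on~$\Lambda$. That form is unimodular, since modulo~2 it is the form on~$V/2$.

For a bimodule~$L$, rotation through a half turn acts on $HH(A;L\otimes_AL)$, and there is an equivariant map $L\otimes_KL\to HH(A;L\otimes_AL)$. Both are natural in~$L$, and for $L=A$ we recover the action of~$C_2$ on~$H$. Thus $j$ induces an involution~$J$ of~$\Lambda$. The underlying nonequivariant endomorphism of~$H$ is induced by $j\otimes_Aj=j^2=1$. Hence $J\equiv1$ modulo~2, the projections $(1\pm J)/2$ preserve~$\Lambda$, and
\begin{equation}\label{eq:split}
 \Lambda=\Lambda_+\oplus\Lambda_-.
\end{equation}
For $f\in\pi_0A$ let $\psi f\in\Lambda$ be the image of $f\otimes f\in\pi_0(A\otimes_KA)^{hC_2}$. Then $J\psi f=\psi(jf)$ by naturality. Also $\psi$ is additive, since the cross term is a transfer, and transfers are divisible by~$1+q$.

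\emph{Step 4: Frobenius.} We claim that
\begin{equation}\label{eq:isometry}
 \langle\psi f,\psi g\rangle=\langle\ch f,\ch g\rangle .
\end{equation}
We may compare the two sides in the Tate ring $\pi_0K^{tC_2}=\QQ_2$, which contains $K^0(BC_2)/(q+1)=\ZZ_2$. Put $m=m_{f,g}$. The first two arrows of~\eqref{eq:mukai} take $(f\otimes f)\otimes(g\otimes g)$ to the equivariant class of $m\otimes m$.

For any ring spectrum~$R$, the cyclotomic Frobenius $\varphi\colon THH(R)\to THH(R)^{tC_2}$ extends the Tate diagonal~\cite[\S III.2]{NS}, so it takes the class of $m\in\pi_0R$ to that of $m\otimes m$. It is defined and natural for spectral categories, and $THH$ is Morita invariant~\cite{BlM}. Apply this to $\End_KA\to\Perf_K$, and let $[m]\in\pi_0THH(K)$ be the resulting class. The left side of~\eqref{eq:isometry} is the image of~$[m]$ under the ring homomorphism
\[
 \pi_0THH(K)\xrightarrow{\;\;\varphi\;\;}\pi_0THH(K)^{tC_2}\longrightarrow\pi_0K^{tC_2}=\QQ_2 .
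\]
The right side is its image under the ring homomorphism $\pi_0THH(K)\to\pi_0K\subset\QQ_2$. But $\pi_*THH(K)\otimes\QQ$ is the Hochschild homology of $\QQ[\beta^{\pm1}]$, where $\beta$ is the Bott class. This is an exterior algebra over $\QQ[\beta^{\pm1}]$ on the odd class~$d\beta$. So $\pi_0THH(K)\otimes\QQ=\QQ$, and the two homomorphisms agree.

\emph{Step 5: conclusion.} By~\eqref{eq:isometry} the $\psi f_i$ have the same nonsingular Gram matrix as the $\ch f_i$. So they form a basis of $\Lambda\otimes\QQ$, and $\ch f_i\mapsto\psi f_i$ is an isometry $V\otimes\QQ_2\to\Lambda\otimes\QQ$ which carries $j$ to~$J$. The splitting~\eqref{eq:split} is therefore orthogonal, and $\Lambda_+$ is a unimodular lattice in $V_+\otimes\QQ_2$. The determinants of two lattices in the same space differ by a square. Hence \eqref{eq:disc} has even 2-adic valuation.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nogo}]
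Let $\rho_i$ be the irreducible representation of~$SU_2$ of dimension $i+1$. The Verlinde ring at level~$k$ is $V=R(SU_2)/(\rho_{k+1})$~\cite[\S1]{FHT1}. It is free on $\rho_0,\dots,\rho_k$. It is reduced, since $\rho_{k+1}$ has simple roots as a polynomial in~$\rho_1$. The element $j=\rho_k$ satisfies $j\rho_i=\rho_{k-i}$, so $j^2=1$, and $j$ has $\lfloor(k+1)/2\rfloor$ free orbits on the basis. Each of them contributes a factor~2 to $[V:V_+\oplus V_-]$. For $k\equiv1,2\pmod4$ their number is odd, which contradicts Theorem~\ref{thm:parity}.
\end{proof}

\end{document}
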